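# The thermodynamic limit of the adiabatic static linear response function in nonextensive statistical mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine the thermodynamic limit of the adiabatic static linear response function in nonextensive statistical mechanics for quantum spin systems with exponentially decaying correlations. For aperiodic dynamics and $1/2\le q<1$, the limit is the Boltzmann-Gibbs one. For periodic dynamics, as in the Ising model, the two differ at order $N$ for every $0<q<1$: the zero-frequency part of the response is multiplied by an explicit universal factor between $q$ and $1$. In that case the isothermal and adiabatic response functions per site become equal.

## 1. Introduction

Nonextensive statistical mechanics (NSM) replaces the exponential weight of Boltzmann-Gibbs (BG) statistics by a power law with a parameter $q$ [1]. For $q<1$ the weight vanishes above a cutoff energy. With normalized $q$-expectation values it coincides with the Rényi ensemble, which is now used to approximate thermal states of many-body systems [2,3].

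Linear response theory [4] connects an ensemble with measured susceptibilities. Chame and de Mello [5] and Rajagopal [6] extended it to NSM, and Lenzi *et al* [7] treated normalized expectation values. Guo and Du [8] then introduced the adiabatic static response function and related it to the isothermal one. Their expressions hold for a finite system and contain averages that they did not evaluate.

For large systems, Parvan and Biró [9] argued that Rényi and BG thermodynamics are equivalent, and Giudice *et al* [2] argued the same for local observables. Ignatyuk and Moina [10] found steps in the energy of the Ising chain, which shrink as the chain grows. Jreissaty and Carrasquilla [3] estimated the Ising susceptibility with the BG fluctuation formula, noting that it need not apply. To our knowledge, the limit of the response function itself has not been determined for these interacting systems.

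The purpose of this work is to find that limit. We show that it depends on the arithmetic of the spectrum. For example, for the zero-field Ising ferromagnet in any dimension, at $q=1/2$ and any temperature above the critical one, the ratio of the NSM and BG susceptibilities tends to

$$\left[1+\sqrt{1-(2\beta J/\sinh 2\beta J)^2}\right]^{-1}<1 .$$

In section 2 we review the ensemble. In section 3 we derive the finite-size response functions and correct the adiabatic formula of [8]. In section 4 we prove a local limit theorem for the energy. In section 5 we use it to obtain the main result and apply that result to the Ising model. Section 6 is the conclusion.

## 2. A brief review of the escort ensemble and the physical temperature

We set $k_B=\hbar=1$, $n=q/(1-q)$, $p=n+1$ and $y_+=\max(y,0)$. The $q$-expectation value is $\langle O\rangle_q=\mathrm{Tr}\,PO$, where $P=\rho^q/\mathrm{Tr}\rho^q$ is the escort density matrix. Maximizing the Tsallis entropy gives [1]

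$$P=\frac{f(H)}{\mathrm{Tr}f(H)},\qquad f(E)=[(1-q)(\mu-E)]_+^{\,n}. \tag{1}$$

In the notation of [8], $\mu=1/[(1-q)\beta^*]$. For $q<1$ it is the cutoff, and for $q>1$ it lies below the spectrum. With $U=\langle H\rangle_q$, the physical temperature [11], which is Eq.(47) of [8], is

$$T=1/\beta=(1-q)(\mu-U). \tag{2}$$

Eq.(2) can have many solutions $\mu$ at a given $T$ [3]. The equilibrium state is one that minimizes the free energy $U-TS_R$, where $S_R=p\ln\mathrm{Tr}\rho^q$ [11].

For $0<q<1$ this minimization reduces to one variable, by a duality known in risk theory [12]. Put

$$Z_a(\mu)=\mathrm{Tr}(\mu-H)_+^a,\qquad W(\mu)=e^{-\beta\mu}Z_p(\mu). \tag{3}$$

For any state, choose $\mu=U+pT$. Hölder's inequality gives $pT\le\mathrm{Tr}\,P(\mu-H)_+\le\|P\|_{1/q}Z_p^{1/p}$, with equality exactly for the state (1). Since $S_R=-p\ln\|P\|_{1/q}$, this means

$$S_R-\beta U\le\ln W(\mu)+p-p\ln(pT). \tag{4}$$

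At a maximum of $W$ we have $\beta Z_p=pZ_n$, which is Eq.(2) for the state (1), so equality holds there. The equilibrium cutoffs are therefore exactly the global maximizers of $W$.

## 3. The static linear response functions of a finite system revisited

In this section $q>0$ and $q\ne1$. We assume that $P$ populates at least two distinct energies. For $q\le1/2$ we also assume that $\mu$ is not an eigenvalue of $H$. For Hermitian operators, written in the eigenbasis of $H$, define

$$(X,Y)=\frac{1}{\mathrm{Tr}f(H)}\sum_{j,k}X_{jk}Y_{kj}\,\frac{f(E_j)-f(E_k)}{E_k-E_j}, \tag{5}$$

where the quotient means $-f'(E_j)$ if $E_j=E_k$. This form is real, symmetric and positive semidefinite. It is positive definite on the plane $\mathcal V$ spanned by $1$ and $H$.

Let the Hamiltonian become $H-xA$, and write $\Delta O=O-\langle O\rangle_q$. The derivative formula for matrix functions [13, Theorem V.3.3] gives, at $x=0$,

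$$d\langle O\rangle_q=(\Delta O,\;d\mu+A\,dx). \tag{6}$$

Since $-(\mu-E)f'(E)=nf(E)$, we also have

$$(X,\mu-H)=n\langle X\rangle_q . \tag{7}$$

The adiabatic condition of [4,8] is $dU=-\langle A\rangle_q\,dx$. By Eq.(6), it says that $G=A+d\mu/dx$ is orthogonal to $\Delta H$. By Eq.(7), the elements of $\mathcal V$ orthogonal to $\Delta H$ are the multiples of $\mu-H$. In particular $(\Delta H,1)\neq0$, so the condition determines $d\mu/dx$.

Let $A^\perp$ be $A$ minus its orthogonal projection on $\mathcal V$. Then $G-A^\perp$ is a multiple of $\mu-H$, which is orthogonal to every $\Delta O$. We obtain

$$\chi^{ad}_{OA}=(O^\perp,A^\perp),\qquad \chi^{ad}_{AA}=\min_{X\in\mathcal V}\,(A-X,A-X). \tag{8}$$

Eq.(8) corrects Eq.(42) of [8], which as printed gives a nonzero response to the constant perturbation $A=1$. In the notation of that paper, its Eq.(40) should contain $\langle\Delta A'\Delta H\rangle$ in place of $\langle\Delta H'\Delta A\rangle$, and a factor $q$ is missing from the second term of its Eq.(42).

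The isothermal function of [8] keeps $\beta^*$ fixed. We keep the physical temperature fixed, so that $d\mu=dU$. Write $G=\Delta A+\kappa$ with $\kappa=\langle A\rangle_q+d\mu/dx$. Then $d\mu=dU$ reads $\kappa=(\Delta H,G)$. Using $\Delta H=pT-(\mu-H)$ and Eq.(7), we get $\kappa=(1,\Delta A)/[\beta-(1,1)]$. Similarly, at $x=0$ we have $dU=[pT(1,1)-n]\,d\mu$ and $d\mu-dU=p\,dT$. Hence, if $(1,1)\ne\beta$,

$$\chi^T_{AA}=(\Delta A,\Delta A)+\frac{(1,\Delta A)^2}{\beta-(1,1)},\qquad C=\frac{dU}{dT}=\frac{T(1,1)-q}{(1-q)[1-T(1,1)]}. \tag{9}$$

These derivatives are taken along the smooth branch of solutions through the given state.

We denote BG averages at inverse temperature $\beta$ by $\langle\cdot\rangle$, the BG probabilities by $\varrho_j$, and $\langle H\rangle$ by $U_1$. With $f(E)=e^{-\beta E}$, Eq.(5) is the Kubo-Mori product $(X,Y)_1$. The BG adiabatic response function [4] is

$$\chi^{ad,BG}_{AA}=(B,B)_1,\qquad B=A-\langle A\rangle-b(H-U_1), \tag{10}$$

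where the number $b$ is fixed by $\langle BH\rangle=0$. All these response functions are symmetric and bilinear in $O$ and $A$, so it suffices to treat $O=A$.

## 4. The energy distribution of a spin system on the microscopic scale

For $q<1$ the state (1) turns out to occupy an energy window of width of order one. The central limit theorem [14] does not resolve such a window. We need a local limit theorem, as known for classical spins [15], but weighted by the matrix elements of an extensive quantum observable.

### 4.1. The system

Consider finite-dimensional spins on a $d$-dimensional torus with $N=L^d$ sites. Let $X_r$ be the translate of an operator $X$ by $r$, and let $H=\sum_rh_r$ with a fixed finite-range $h$. The letter $K$ denotes positive constants independent of $N$.

We call $X$ *quasi-local* if $\|X\|\le K$ and, for every $l$, it lies within $Ke^{-l/K}$ of an operator supported in the ball of radius $l$ about the origin. Products of quasi-local operators are quasi-local, and so are the commutators $[X,\sum_rY_r]$. An observable is *extensive* if $A=\sum_ra_r$ with $a$ Hermitian and quasi-local.

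Our hypothesis on the BG state at the given $\beta>0$ is exponential clustering. For $X,Y$ with disjoint supports $\Sigma,\Sigma'$,

$$|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le K|\Sigma||\Sigma'|\,\|X\|\|Y\|\,e^{-\mathrm{dist}(\Sigma,\Sigma')/K}. \tag{11}$$

This holds for every $h$ at sufficiently high temperature [16, Theorem 2]. For the zero-field Ising ferromagnet it holds at all $T>T_c$. There the left side is at most $K\|X\|\|Y\|\sum_{r\in\Sigma,r'\in\Sigma'}\langle\sigma_r\sigma_{r'}\rangle$ [17], and the two-point function decays exponentially [18].

Let $\tau_t(X)=e^{itH}Xe^{-itH}$. We use the following standard facts [19,20]:

- For local $X$, the operator $\tau_t(X)$ lies within $Ke^{K|t|-l}$ of an operator supported in the ball of radius $l$.
- It lies within $Ke^{K|t|-L/K}$ of the infinite-lattice evolution $\tau^\infty_t(X)$.
- Every limit point of the BG states is a KMS state of $\tau^\infty$, and is faithful because the spin algebra is simple.

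The set $\mathcal G=\{t:\tau_t^\infty=\mathrm{id}\}$ is a closed subgroup of $\mathbb R$, and we exclude the trivial case $\mathcal G=\mathbb R$. The dynamics is then either *aperiodic*, $\mathcal G=\{0\}$, or *periodic*, $\mathcal G=t_0\mathbb Z$. In the periodic case put $\varepsilon=2\pi/t_0$.

In that case $e^{it_0H}$ commutes with every single-site unitary up to $Ke^{-L/K}$. Averaging over these unitaries, one site after another, shows that it is close to a scalar:

$$\|e^{it_0H}-e^{it_0E_0}\|\le\delta_N=KNe^{-L/K}, \tag{12}$$

where $E_0$ is the ground-state energy. Thus the spectrum lies within $K\delta_N$ of $E_0+\varepsilon\mathbb Z$. We call $\theta=(\mu-E_0)/\varepsilon$ modulo $1$ the *phase* of the cutoff. In the aperiodic case set $\delta_N=0$.

Our results assert that certain differences tend to zero. We may therefore pass to subsequences along which the BG states, and any bounded quantities that appear, converge.

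### 4.2. Moments of the fluctuations

For quasi-local $X$, define the fluctuation operator $F(X)=N^{-1/2}\sum_r(X_r-\langle X\rangle)$.

Consider the ordered cumulant of $k$ translates of quasi-local operators whose positions have diameter $l$. The positions split into two groups at distance at least $l/k$. Truncate each operator at radius $l/3k$. By Eq.(11), all moments then factorize between the groups up to $Ke^{-l/K}$. Cumulants vanish under exact factorization, so this cumulant is at most $Ke^{-l/K}$.

Summing over positions, a cumulant of $k\ge2$ fluctuation operators is $O(N^{1-k/2})$. A cumulant that also contains operators at prescribed positions is $O(1)$. Two consequences follow.

(a) A product $M$ of a fixed number of fluctuation operators and translates of quasi-local operators has $\langle M^\dagger M\rangle\le K$, uniformly in the positions.

(b) Moments of fluctuation operators obey Wick's rule up to $O(N^{-1/2})$.

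Let $F_H=(H-U_1)/\sqrt N$ and $v=\lim\langle F_H^2\rangle$. If $M$ is a product of fluctuation operators that are each uncorrelated with $F_H$, then for every real $u$,

$$\langle e^{iuF_H}M\rangle-e^{-vu^2/2}\langle M\rangle\to0. \tag{13}$$

To see this, expand the exponential and apply (b) to the first $m$ terms. The remainder is at most $K|u|^m\langle F_H^{2m}\rangle^{1/2}/m!$. By (b), it tends to zero when $N\to\infty$ and then $m\to\infty$.

### 4.3. Decay of the characteristic function

Let $M=F_1\cdots F_k$ be any product of fluctuation operators, possibly empty. Put $\Phi_M(t)=\langle e^{itH}M\rangle$, with $t$ in a bounded set. For a Hermitian single-site operator $Y^0$, define

$$Y=\int e^{-s^2}\tau_s(Y^0)\,ds,\qquad \tilde Y=\tau_{-t-i\beta}(Y),\qquad V=Y^2-\tilde YY,\qquad c(t)=\langle V\rangle .$$

These operators are quasi-local, because $\tau_z(Y)=\int e^{-(s-z)^2}\tau_s(Y^0)\,ds$ for complex $z$.

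Cyclicity of the trace gives $\langle e^{itH}MY_r^2\rangle=\langle e^{itH}\tilde Y_rMY_r\rangle$. Subtracting $\langle e^{itH}M\tilde Y_rY_r\rangle$ and averaging over $r$, we find the exact identity

$$c(t)\Phi_M+N^{-1/2}\Phi_{MF(V)}=N^{-1}\sum_r\langle e^{itH}[\tilde Y_r,M]\,Y_r\rangle . \tag{14}$$

Write $[\tilde Y_r,F_i]=N^{-1/2}Q^i_r$, with $Q^i$ quasi-local. In the $i$-th term of the commutator, move $Y_r$ to the left until it meets $Q_r^i$. Each commutator with $Y_r$ supplies another factor $N^{-1/2}$, so by (a) the total error in Eq.(14) is $O(1/N)$.

Next use $N^{-1}\sum_rQ^i_rY_r=\langle Q^iY\rangle+N^{-1/2}F(Q^iY)$. If $M_i$ denotes $M$ with $F_i$ omitted, then

$$c(t)\Phi_M=N^{-1/2}\Big(\sum_i\langle Q^iY\rangle\Phi_{M_i}-\Phi_{MF(V)}\Big)+O(1/N). \tag{15}$$

All the $\Phi$ are bounded by (a). Hence $|\Phi_M|\le K/(|c|\sqrt N)$ for every product $M$. Inserting this bound on the right side of Eq.(15) gives

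$$|\Phi_M(t)|\le\frac{K}{N|c(t)|^2}. \tag{16}$$

It remains to bound $c(t)$ from below. For Hermitian $X$, let

$$\nu_X=\sum_{j,k}\varrho_j|X_{jk}|^2\delta_{E_k-E_j}$$

be the spectral measure, whose Fourier transform is $\langle X\tau_s(X)\rangle$. Then

$$c(t)=\langle Y^2\rangle-\langle Y\tau_{-t}(Y)\rangle=\pi\int(1-e^{-it\omega})\,e^{-\omega^2/2}\,\nu_{Y^0}(d\omega). \tag{17}$$

The measures $\nu_{Y^0}$ converge weakly to the spectral measure in the limit state.

If $t\notin\mathcal G$, some $Y^0$ from a fixed finite basis has $\tau_t^\infty(Y^0)\ne Y^0$. By faithfulness, its limit measure is not supported on $\{e^{it\omega}=1\}$, so $\lim\mathrm{Re}\,c(t)>0$. The functions $c$ are equicontinuous. On a compact set disjoint from $\mathcal G$, the largest $|c(t)|$ over the basis is therefore bounded below for large $N$.

For small $t$, choose $Y^0$ not invariant under $\tau^\infty$. Detailed balance, $\nu(-d\omega)=e^{-\beta\omega}\nu(d\omega)$, gives

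$$c(t)=i\pi t\int_{\omega>0}\omega(1-e^{-\beta\omega})e^{-\omega^2/2}\,\nu_{Y^0}(d\omega)+O(t^2).$$

The integral has a positive limit, so $|c(t)|\ge|t|/K$. Near the other points of $\mathcal G$ we reduce $t$ modulo $t_0$ by Eq.(12). Altogether, for bounded $t$ and large $N$,

$$|\Phi_M(t)|\le\frac{K}{N\,\mathrm{dist}(t,\mathcal G)^2}+K\delta_N . \tag{18}$$

Comparing Eqs.(13) and (18) for $M=1$, $t=u/\sqrt N$ and large $u$ shows that $v>0$.

### 4.4. The local limit theorem

Since $v>0$, the coefficient $b$ in Eq.(10) is bounded. Thus $F_B=B/\sqrt N$ is a fluctuation operator, and every $\tau_s(F_B)$ is uncorrelated with $F_H$.

Let $F$ be one of $1$, $F_B$ and $1+F_B$. The measures $\nu_F$ have bounded mass and bounded second moment, because $[H,F_B]$ is again a fluctuation operator. We may assume that they converge weakly, with limit $\bar\nu_F$. Note that $\bar\nu_1=\delta_0$ and $\bar\nu_{1+F_B}=\delta_0+\bar\nu_{F_B}$.

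Take any sequence of cutoffs for which $e^{-(\mu-U_1)^2/2vN}\to\gamma\in[0,1]$ and, in the periodic case, the phase tends to $\theta$. Let $\ell$ be Lebesgue measure in the aperiodic case, and $\ell=\varepsilon\sum_{j\in\mathbb Z}\delta_{\varepsilon(\theta+j)}$ in the periodic case.

Suppose $|\psi(y)|\le K/(1+y^2)$ and that $\hat\psi(t)=\int\psi(y)e^{ity}dy$ is continuous with compact support. For continuous $\psi$,

$$\langle\psi(\mu-H)F\tau_s(F)\rangle=\frac1{2\pi}\int\hat\psi(t)\,e^{-it\mu}\langle e^{itH}F\tau_s(F)\rangle\,dt .$$

Multiply by $\sqrt{2\pi vN}$. By Eq.(18), the region $\mathrm{dist}(t,\mathcal G)>u_0/\sqrt N$ contributes at most $K/u_0+o(1)$.

Near $t=mt_0$, put $t=mt_0+u/\sqrt N$ and use Eqs.(12) and (13). As $N\to\infty$ and then $u_0\to\infty$, the Gaussian integral over $u$ gives

$$\gamma\,\hat\psi(mt_0)\,e^{-2\pi im\theta}\int e^{is\omega}\bar\nu_F(d\omega).$$

Only $m=0$ occurs in the aperiodic case. In the periodic case we sum over $m$ by Poisson's formula. In both cases,

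$$\sqrt{2\pi vN}\,\langle\psi(\mu-H)F\tau_s(F)\rangle\to\gamma\int\psi\,d\ell\int e^{is\omega}\bar\nu_F(d\omega). \tag{19}$$

We extend Eq.(19) to other test functions by the standard device of [21, Chapter 10]. The function $\psi_0(y)=\sin^2y/y^2+\cos^2y/(y-\pi/2)^2$ is admissible and is at least $1/[K(1+y^2)]$. Apply Eq.(19) to $\psi_0(y)e^{is'y}$. It says that the Fourier transforms of the finite positive measures

$$\sqrt{2\pi vN}\sum_{j,k}\varrho_j|F_{jk}|^2\psi_0(\mu-E_j)\,\delta_{(\mu-E_j,\,E_k-E_j)}$$

converge pointwise. By Lévy's theorem the measures converge weakly. Therefore

$$\sqrt{2\pi vN}\sum_{j,k}\varrho_j|F_{jk}|^2\,\Psi(\mu-E_j,E_k-E_j)\to\gamma\iint\Psi(y,\omega)\,\ell(dy)\,\bar\nu_F(d\omega) \tag{20}$$

whenever $|\Psi(y,\omega)|\le K/(1+y^2)$ and $\Psi$ is continuous outside a null set of $\ell\otimes\bar\nu_F$.

## 5. The adiabatic static linear response function in the thermodynamic limit

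### 5.1. The response at a given cutoff

From now on $0<q<1$. Suppose that $\mu=U_1+o(\sqrt N)$, so that $\gamma=1$, and that one of the following holds:

- $q>1/2$;
- $q=1/2$, the dynamics is aperiodic, and $\mu$ is not an eigenvalue;
- the dynamics is periodic and the limiting phase $\theta$ is not an integer.

Define

$$I_a=\int_{y>0}y^ae^{-\beta y}\,\ell(dy),\qquad R=\frac{nI_{n-1}}{\beta I_n}. \tag{21}$$

In the aperiodic case, integration by parts gives $R=1$.

Choose a continuous $w\ge0$ with $w(\omega)+w(-\omega)=1$ and $w(\omega)=0$ for $\omega\le-1$. The sum for $(F,F)$ in Eq.(5) is symmetric in $j,k$, so we may insert the factor $2w(E_k-E_j)$. Then $(F,F)$ is a ratio of two sums of the form (20). The denominator has $F=1$ and the kernel $y_+^ne^{-\beta y}$. The numerator has the kernel

$$\Psi(y,\omega)=2w(\omega)\,e^{-\beta y}\,\frac{y_+^n-(y-\omega)_+^n}{\omega}. \tag{22}$$

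This kernel vanishes for $y\le-1$ and decays exponentially as $y\to\infty$, uniformly in $\omega$. It is continuous for $n>1$. For $n\le1$ its only singular point is $(0,0)$. In the second case above it is bounded and this point is null. In the third case all $\mu-E_j$ stay away from zero, so we may cut $\Psi$ off near $y=0$. Hence Eq.(20) applies in all three cases.

For every $\omega$ in the support of $\bar\nu_F$, the measure $\ell$ is invariant under translation by $\omega$. Consequently

$$\frac1{I_n}\int\Psi(y,\omega)\,\ell(dy)=2w(\omega)\times\begin{cases}(1-e^{-\beta\omega})/\omega,&\omega\ne0,\\ \beta R,&\omega=0.\end{cases} \tag{23}$$

The Kubo-Mori product is $(F,F)_1=\int2w(\omega)\,\omega^{-1}(1-e^{-\beta\omega})\,\nu_F(d\omega)$. Its integrand is bounded and continuous, and equals $\beta$ at $\omega=0$. Thus

$$(F,F)-(F,F)_1\to-\beta(1-R)\,\bar\nu_F(\{0\}). \tag{24}$$

We must still carry out the projection in Eq.(8). Since $\bar\nu_{1+F_B}=\bar\nu_1+\bar\nu_{F_B}$, polarization gives $(1,F_B)\to0$. The same polarization in Eq.(20), with the kernel $y_+^ne^{-\beta y}$, gives $\langle F_B\rangle_q\to0$. By Eq.(7), $(\mu-H,F_B)\to0$ as well.

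The Gram matrix of $1$ and $\mu-H$ tends to

$$n\begin{pmatrix}I_{n-1}/I_n&1\\1&I_{n+1}/I_n\end{pmatrix}, \tag{25}$$

which is nonsingular by the strict Cauchy-Schwarz inequality $I_n^2<I_{n-1}I_{n+1}$. The projection of $B$ on $\mathcal V$ therefore has norm $o(\sqrt N)$. Since $A-B\in\mathcal V$, we obtain $\chi^{ad}_{AA}=(B,B)+o(N)$.

In the periodic case define the zero-frequency part of the BG response,

$$\mathcal D=\beta\langle\bar B^2\rangle,\qquad\bar B=\frac1{t_0}\int_0^{t_0}\tau_s(B)\,ds. \tag{26}$$

As $\bar\nu_{F_B}$ is supported on $\varepsilon\mathbb Z$, we have $\mathcal D/N\to\beta\bar\nu_{F_B}(\{0\})$. Eq.(24) now gives

$$\chi^{ad}_{AA}=\chi^{ad,BG}_{AA}-(1-R)\,\mathcal D+o(N), \tag{27}$$

where the middle term is absent in the aperiodic case.

### 5.2. The equilibrium cutoff

In the periodic case $R$ depends on the phase, so we must find the phase that equilibrium selects. Put $\lambda=\beta\varepsilon$. For $a>-1$ define the $1$-periodic function

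$$g_a(\theta)=\frac{\lambda}{\Gamma(a+1)}\sum_{j\ge0}[\lambda(\theta+j)]^ae^{-\lambda(\theta+j)},\qquad0<\theta\le1. \tag{28}$$

It is proportional to $I_a$, and $R=g_{n-1}(\theta)/g_n(\theta)$. It is also a periodized Gamma density. For $a>0$ it is therefore continuous and satisfies

$$g_a(\theta)=\lambda\int_0^\infty e^{-\lambda s}g_{a-1}(\theta-s)\,ds,\qquad g_a'=\lambda(g_{a-1}-g_a),\qquad(e^{\lambda\theta}g_a')'=\lambda e^{\lambda\theta}g_{a-1}', \tag{29}$$

where the last two relations hold wherever $g_{a-1}$ is differentiable.

We claim that for $a>0$ the circle consists of two arcs, with $g_a'>0$ inside one and $g_a'<0$ inside the other. The proof is a variation-diminishing argument of the kind used in [22].

For $0<a\le1$, each term of $g_{a-1}$ has negative derivative on $(0,1)$. So $e^{\lambda\theta}g_a'$ is strictly decreasing there. Since $\int_0^1g_a'=0$, it changes sign exactly once. The maximum of $g_a$ thus lies in $(0,1)$ and the minimum at the integers.

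Now assume the claim for $g_a$. By Eq.(29), $g_{a+1}$ is a strict average of $g_a$. Hence $g_{a+1}'>0$ at the maximum of $g_a$, and $g_{a+1}'<0$ at its minimum. On each arc of $g_a$ the function $e^{\lambda\theta}g_{a+1}'$ is strictly monotone, so it has exactly one zero. This proves the claim for $g_{a+1}$. It also places the maximum of $g_{a+1}$ inside the decreasing arc of $g_a$.

Taking $a=n$, we see that $g_p$ has a unique maximum $\theta_*$, and that $g_n'(\theta_*)<0$. Moreover, $\theta_*$ is not an integer when $n\le1$. Define

$$R(q,\lambda)=\frac{g_{n-1}(\theta_*)}{g_n(\theta_*)}. \tag{30}$$

The inequality $g_n'(\theta_*)<0$ says that $R(q,\lambda)<1$. The condition $g_p'(\theta_*)=0$ says that $pI_n=\beta I_{n+1}$. Therefore $R(q,\lambda)=q\,I_{n-1}I_{n+1}/I_n^2>q$.

Both bounds are sharp. As $\lambda\to\infty$, the terms $j\ge1$ in Eq.(28) become negligible, so $\lambda\theta_*\to p$ and $R\to n/p=q$. As $\lambda\to0$, Eq.(28) is a Riemann sum, so $g_n\to1$ and $g_{n-1}\ge1-o(1)$ uniformly. Together with $R<1$ this gives $R\to1$.

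Finally, Eq.(3) can be written as

$$W(\mu)/\mathrm{Tr}\,e^{-\beta H}=\langle(\mu-H)_+^pe^{-\beta(\mu-H)}\rangle . \tag{31}$$

By Eq.(20), $\sqrt{2\pi vN}$ times this quantity tends to $\gamma I_p$. Compare a maximizer of $W$ with a cutoff at bounded distance from $U_1$, chosen with phase $\theta_*$ in the periodic case. The maximizer must have $\gamma=1$ and, in the periodic case, limiting phase $\theta_*$. Eq.(27) therefore applies at equilibrium.

### 5.3. The main result

Section 5.2 also determines the isothermal response in the periodic case. By Eq.(25), $T(1,1)\to R(q,\lambda)<1$. Also

$$\Delta A=B-\langle B\rangle_q+b\,\Delta H,$$

and the last two terms have norm $o(\sqrt N)$. Hence $(1,\Delta A)=o(\sqrt N)$, and Eq.(9) gives $\chi^T_{AA}=(B,B)+o(N)$. We have proved the following.

**Theorem.** *Let $H$ be a translation-invariant finite-range spin Hamiltonian with nontrivial dynamics that satisfies Eq.(11) at inverse temperature $\beta$. Let $A$ be extensive, and consider any equilibrium state of NSM at physical temperature $1/\beta$.*

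*(i) Let the dynamics be aperiodic and $1/2\le q<1$. If $q=1/2$, assume that the cutoff is not an eigenvalue. Then*

$$\chi^{ad}_{AA}=\chi^{ad,BG}_{AA}+o(N). \tag{32}$$

*(ii) Let the dynamics have least period $2\pi/\varepsilon$, and let $0<q<1$. Put $R=R(q,\beta\varepsilon)$, as defined in Eq.(30). Then $q<R<1$, and*

$$\chi^{ad}_{AA}=\chi^{ad,BG}_{AA}-(1-R)\,\mathcal D+o(N), \tag{33}$$

$$\chi^T_{AA}=\chi^{ad}_{AA}+o(N),\qquad C\to\frac{R-q}{(1-q)(1-R)}. \tag{34}$$

The correction in Eq.(33) is of order $N$ for some observable in every periodic system. To see this, let $e$ be the average of $\tau_s(h)-\langle h\rangle$ over one period. It is quasi-local and invariant up to $K\delta_N$. Its limiting correlations $\Gamma_r=\lim\langle e_0e_r\rangle$ are real by the KMS condition, and they sum to $v>0$.

Take $a=(e_0e_z+e_ze_0)/2$, which is also invariant up to $K\delta_N$. Let $N\to\infty$ along a subsequence and then $|z|\to\infty$. The cumulant bound of section 4.2 shows that the covariance per site of $A$ and $H$ tends to zero, while the variance per site of $A$ tends to $\sum_r\Gamma_r^2>0$. For a large fixed $z$, therefore, $\lim\mathcal D/N>0$.

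Thus, in the range of $q$ covered by (i), *the NSM and BG adiabatic responses per site agree for all extensive observables if and only if the dynamics is aperiodic.*

When the spectrum lies exactly in $E_0+\varepsilon\mathbb Z$, the difference $\chi^{ad,BG}-\mathcal D$ is the isolated susceptibility $\chi^{iso}$ of BG statistics [23]. Eq.(33) then reads

$$\chi^{ad}=R\,\chi^{ad,BG}+(1-R)\,\chi^{iso}+o(N). \tag{35}$$

In the limit $q\to1$ the bound $R>q$ recovers the BG result. Eq.(34) shows that the total differential heat capacity stays finite, because the cutoff is locked to the levels. This agrees with the steps in the energy reported in [10].

As in [8], the response is defined by $x\to0$ at finite $N$, and this order of limits matters. The average (31) is always at most $K$. Its maximum over $\mu$ is at least $1/(KN)$, since the spectrum has width $O(N)$. By Eq.(4), the NSM and BG free energies then differ by $O(\ln N)$ at every fixed $x$. The discrepancy (33) is invisible in the limiting free energy per site.

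### 5.4. An example: the Ising model

Let $H=-J\sum_{\langle rr'\rangle}\sigma_r\sigma_{r'}-\eta\sum_r\sigma_r$ with $J>0$, and $A=\sum_r\sigma_r$. One spin flip changes the energy by $\pm2(\eta+Jm)$, where $m$ is even and $|m|\le2d$. The dynamics is therefore periodic exactly when $\eta/J$ is rational. If $\eta/2J=k/l$ in lowest terms, then $\varepsilon=4J/l$.

Since $A$ commutes with $H$, we have $\mathcal D=\chi^{ad,BG}=\beta\langle B^2\rangle$. This is of order $N$. Indeed, a flip changes $B$ by $\pm2[1+b(\eta+Jm)]$, which cannot be small for both $m=0$ and $m=2$. Conditioning on all spins outside a sparse sublattice then gives $\langle B^2\rangle\ge N/K$.

For $1/2<q<1$ and high temperature, the theorem gives

$$\lim_{N\to\infty}\frac{\chi^{ad}}{\chi^{ad,BG}}=\begin{cases}R(q,4\beta J/l)<1,&\eta/2J=k/l,\\1,&\eta/J\text{ irrational}.\end{cases} \tag{36}$$

The limit is discontinuous at every rational value of $\eta/J$.

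At $\eta=0$ the first line holds with $l=1$ for all $0<q<1$ and all $T>T_c$. Here spin-flip symmetry reduces both Eq.(31) and Eq.(42) of [8] to $(A,A)$. The result therefore applies to those formulas as printed.

For $q=1/2$ the factor is elementary. Summing Eq.(28), with $\xi=\lambda\theta+\lambda/(e^\lambda-1)$ and $\zeta=(\lambda/2)/\sinh(\lambda/2)$, gives

$$g_1=\xi g_0,\qquad g_2=\tfrac12(\xi^2+\zeta^2)g_0 .$$

The condition $g_2=g_1$ yields $\xi=1\pm\sqrt{1-\zeta^2}$. Since $R=1/\xi<1$, the upper sign applies, and

$$R(\tfrac12,\lambda)=\left[1+\sqrt{1-\left(\frac{\lambda/2}{\sinh(\lambda/2)}\right)^2}\,\right]^{-1}. \tag{37}$$

With $\lambda=4\beta J$ this is the formula quoted in section 1. On the square lattice $\sinh2\beta_cJ=1$, so the critical amplitude of the susceptibility above $T_c$ is about $0.68$ times its BG value.

## 6. Conclusion

First, we have written the adiabatic static response function of a finite system as the projection (8). This holds for every $q>0$ and corrects the formula of [8].

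Second, we have obtained its thermodynamic limit for clustering quantum spin systems. For aperiodic dynamics and $1/2\le q<1$ it is the BG response. For periodic dynamics and every $0<q<1$, its zero-frequency part is reduced by the factor (30). This factor depends only on $q$ and $\beta\varepsilon$, and its bounds $q$ and $1$ are sharp.

Third, in the periodic case the isothermal and adiabatic response functions per site coincide, and the total heat capacity has the finite limit (34).

Finally, we have not determined the limit for aperiodic dynamics with $q<1/2$, where the kernel (22) is unbounded. Nor have we treated the limit for $q>1$, or states that violate Eq.(11).

## References

[1] C. Tsallis, *Introduction to Nonextensive Statistical Mechanics*, Springer, 2009.

[2] G. Giudice, A. Çakan, J. I. Cirac and M. C. Bañuls, Phys. Rev. B 103 (2021) 205128.

[3] A. Jreissaty and J. Carrasquilla, arXiv:2404.04005.

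[4] R. Kubo, M. Toda and N. Hashitsume, *Statistical Physics II*, Springer, 1985.

[5] A. Chame and E. V. L. de Mello, J. Phys. A 27 (1994) 3663.

[6] A. K. Rajagopal, Phys. Rev. Lett. 76 (1996) 3469.

[7] E. K. Lenzi, R. S. Mendes and A. K. Rajagopal, arXiv:cond-mat/9904100.

[8] R. Guo and J. Du, *The adiabatic static linear response function in nonextensive statistical mechanics*, arXiv preprint, August 2014.

[9] A. S. Parvan and T. S. Biró, arXiv:0910.3062.

[10] V. V. Ignatyuk and A. P. Moina, Condens. Matter Phys. 27 (2024) 43603.

[11] S. Abe, S. Martínez, F. Pennini and A. Plastino, Phys. Lett. A 281 (2001) 126.

[12] P. A. Krokhmal, Quant. Finance 7 (2007) 373; A. Pichler and R. Schlotter, Eur. J. Oper. Res. 285 (2020) 223.

[13] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[14] D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat. Fields 82 (1989) 527; M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra and M. Scandi, arXiv:2605.03829.

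[15] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. 54 (1977) 173.

[16] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera and J. Eisert, Phys. Rev. X 4 (2014) 031019.

[17] C. M. Newman, Commun. Math. Phys. 74 (1980) 119.

[18] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. 47 (1987) 343; H. Duminil-Copin and V. Tassion, Commun. Math. Phys. 343 (2016) 725.

[19] B. Nachtergaele, Y. Ogata and R. Sims, J. Stat. Phys. 124 (2006) 1.

[20] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, 1997, sections 5.3 and 6.2.

[21] L. Breiman, *Probability*, Addison-Wesley, 1968.

[22] J. C. Mairhuber, I. J. Schoenberg and R. E. Williamson, Rend. Circ. Mat. Palermo 8 (1959) 241.

[23] R. M. Wilcox, Phys. Rev. 174 (1968) 624; M. Suzuki, Physica 51 (1971) 277.
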